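\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title[A Tverberg type theorem for unbalanced families]{A Tverberg type theorem for \\ unbalanced families of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove (Theorem~\ref{thm:main}) that the symmetrized deleted join of an arbitrary family $\langle K_1,\dots,K_r\rangle$ of subcomplexes of $2^{[m]}$ is $(n-2)$-connected as soon as a system of Hall type inequalities holds. This removes the assumption of balancedness from a theorem of Joji\'c, Panina and \v{Z}ivaljevi\'c. For every collectively unavoidable family the symmetrized deleted join is $(m-r-1-e)$-connected, where the ``excess'' $e$ is an explicit number that vanishes for balanced families and for many others. The bound is attained for all $r$ and $e$. We deduce Tverberg-Van Kampen-Flores type theorems for one family (Theorem~\ref{thm:tverberg}) and for several families at once (Theorem~\ref{thm:several}). The main tool is the topology of the poset of violators of Hall's marriage condition.
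\end{abstract}

\maketitle

\section{Introduction}

A recurring question in topological combinatorics is how much control one has over the faces of a Tverberg partition. The constraint method of Blagojevi\'c, Frick and Ziegler \cite{bfz} places all $r$ faces in one $r$-unavoidable complex. The balanced Van Kampen-Flores theorem \cite{jvz} places them in two adjacent skeleta of the simplex. Joji\'c, Panina and \v{Z}ivaljevi\'c \cite{jpz} allowed a separate complex $K_j$ for each face. They assumed that the family $\cK=\langle K_1,\dots,K_r\rangle$ is collectively unavoidable and \emph{balanced}, that is, all $K_j$ lie between the same two adjacent skeleta.

Bludov \cite{bludov} extended this result to $(r,s)$-unavoidable and to colored families, again in the balanced case. Balancedness cannot simply be dropped. Counterexamples made of skeleta were found by Frick \cite{frick} and recently, in a much wider range, by Blagojevi\'c, Frick and Sadovek \cite{bfs}.

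\medskip
In this paper we replace both hypotheses of \cite{jpz} by one numerical condition, which makes sense for every family. Let $\alpha(K)$ be the least total size of $r$ pairwise disjoint non-faces of $K\subseteq 2^{[m]}$, with $\alpha(K)=\infty$ if there are none. For $n\le m-r+1$ the condition reads
\begin{equation}\label{eq:hall}
\alpha\Big(\bigcup_{j\in J}K_j\Big)\ \ge\ n+|J|\qquad\text{for all nonempty } J\subseteq[r].
\end{equation}
Theorem~\ref{thm:main} says that the symmetrized deleted join of $\cK$ is then $(n-2)$-connected, and it also covers the remaining range $n\le m$. None of the inequalities \eqref{eq:hall} can be weakened. For collectively unavoidable families we obtain the exact worst-case price of being unbalanced (Theorem~\ref{thm:unavoidable} and Proposition~\ref{prop:sharp}).

\medskip
The form of \eqref{eq:hall} recalls the topological Hall theorem \cite{ah}, which however is not used. From \cite{jpz} we borrow the ``passport'' of a simplex. In place of the Morse matching of that paper we use the supermodularity of the deficiency function of a bipartite graph.

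\medskip
The paper is organized as follows. Section~\ref{sec:conn} contains the connectivity theorems. In Section~\ref{sec:tverberg} we derive the Tverberg type theorems, including versions with several families, with colors, and with arbitrary $r$. Section~\ref{sec:sharp} is devoted to the optimality of the bounds. The standard facts (A1)--(A4) used in the proofs are listed in the Appendix.

\section{Connectivity of symmetrized deleted joins}\label{sec:conn}

\subsection{Preliminary definitions}

Throughout, $r\ge2$ and $x_+=\max(x,0)$. Every complex contains $\emptyset$, but it need not contain all singletons. A \emph{family} is an $r$-tuple $\cK=\langle K_1,\dots,K_r\rangle$ of subcomplexes of $2^{[m]}$.

Let $X\cong[r]^{*m}$ be the simplicial complex whose faces are the $r$-tuples $A=(A_1,\dots,A_r)$ of pairwise disjoint subsets of $[m]$. It is $(m-2)$-connected. We write $|A|=\sum_i|A_i|$.

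\begin{dfn}[\cite{jpz,jnpz,bludov}]
The \emph{symmetrized deleted join} $\Sigma(\cK)\subseteq X$ consists of all $A$ for which there is a permutation $\pi$ with $A_i\in K_{\pi(i)}$ for every $i$.

Let $1\le s\le r$. The family $\cK$ is \emph{$(r,s)$-unavoidable} if every $A\in X$ satisfies $A_i\in K_i$ for at least $s$ indices $i$. For $s=1$ it is called \emph{collectively unavoidable}. It is \emph{balanced} if for some $k$ all $K_j$ satisfy $\binom{[m]}{\le k}\subseteq K_j\subseteq\binom{[m]}{\le k+1}$.
\end{dfn}

\begin{dfn}\label{dfn:hall}
Let $n\le m$ be an integer and put $r_0=\min(r,\,m-n+1)$. The family $\cK$ satisfies the \emph{Hall condition} $H(n)$ if the following holds for all $i,t$ with $r_0\le i\le r$ and $i+t>r$. If $C_1,\dots,C_i$ are pairwise disjoint, and there are $t$ indices $j$ such that $K_j$ contains none of these sets, then
\[
|C_1|+\dots+|C_i|\ \ge\ n+i+t-r .
\]
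\end{dfn}

For $n\le m-r+1$ only $i=r$ occurs, and $H(n)$ is the system \eqref{eq:hall}.

\begin{dfn}
Let $L=K_1\cap\dots\cap K_r$. The \emph{height} $h_j$ is the largest number of sets in a chain contained in $K_j\setminus L$. The \emph{excess} $e=e(\cK)$ is the sum of the $r-1$ largest among the numbers $(h_1-1)_+,\dots,(h_r-1)_+$.
\end{dfn}

A balanced family has all $h_j\le1$, so its excess is $0$. Two facts follow directly from the definition:
\begin{equation}\label{eq:heights}
\begin{gathered}
\text{if } C\notin L,\ C\subseteq C' \text{ and } |C'\setminus C|\ge h_j, \text{ then } C'\notin K_j;\\
\textstyle\sum_{j\in J}h_j\le |J|+e\quad\text{for every } J\subsetneq[r].
\end{gathered}
\end{equation}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
If a family $\cK$ satisfies $H(n)$, then $\Sigma(\cK)$ is $(n-2)$-connected.
\end{thm}

\begin{thm}\label{thm:unavoidable}
For every collectively unavoidable family $\cK$ of excess $e$, the complex $\Sigma(\cK)$ is $(m-r-1-e)$-connected. More generally, if $\cK$ is $(r,s)$-unavoidable, then $\Sigma(\cK)$ is $\big(m-r+s-2-(e-s+1)_+\big)$-connected.
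\end{thm}

For balanced families these two statements are \cite[Theorem~2.4]{jpz} and the connectivity bound of \cite[Section~3]{bludov}.

\medskip\noindent
\emph{Outline of the proof.} Section~\ref{sec:violators} describes the poset of Hall violators of a face. In Section~\ref{sec:cubes} we cut $\Sigma=\Sigma(\cK)$ into pieces that lie in cubes of dimension at most $r$. The homology of one piece is estimated in Section~\ref{sec:piece}. The pieces are assembled in Section~\ref{sec:end}, where Theorem~\ref{thm:unavoidable} is also deduced.

\subsection{The poset of Hall violators}\label{sec:violators}

For $A\in X$ and $I\subseteq[r]$ put
\[
\varphi_A(I)=|I|-\big|\{j: A_i\in K_j\text{ for some }i\in I\}\big|,\qquad P_A=\{I:\varphi_A(I)>0\}.
\]
We order $P_A$ by inclusion and identify posets with their order complexes. By Hall's marriage theorem, $A\in\Sigma$ if and only if $P_A=\emptyset$. The number $\varphi_A(I)$ depends only on the sets $A_i$ with $i\in I$, and it does not decrease when $A$ grows. Condition $H(n)$ gives
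\begin{equation}\label{eq:H}
I\in P_A,\ |I|\ge r_0\quad\Longrightarrow\quad |A|\ge n+\varphi_A(I).
\end{equation}

\begin{lemma}\label{lem:violators}
{\rm(a)} If $A\notin\Sigma$, then $P_A$ is contractible.

{\rm(b)} For $I\in P_A$, the poset $P_A^{<I}=\{J\in P_A:J\subsetneq I\}$ is either contractible or homotopy equivalent to a complex of dimension at most $\varphi_A(I)-2$. (The empty complex has dimension $-1$.)
\end{lemma}

\begin{proof}
The function $\varphi=\varphi_A$ is supermodular:
\[
\varphi(J\cap J')\ge\varphi(J)+\varphi(J')-\varphi(J\cup J').
\]
Hence the maximizers of $\varphi$ among the subsets of a given set $J$ are closed under intersection. Let $J^\circ$ be the smallest of them. Then $J^\circ\subseteq J$, $(J^\circ)^\circ=J^\circ$ and $\varphi(J^\circ)\ge\varphi(J)$.

If $J\subseteq I$, then $\varphi(J^\circ\cup I^\circ)\le\varphi(I^\circ)$. Supermodularity gives $\varphi(J^\circ\cap I^\circ)\ge\varphi(J^\circ)$, so $J^\circ\subseteq I^\circ$. Thus $J\mapsto J^\circ$ is order preserving.

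(a) The inclusions $J\supseteq J^\circ\subseteq[r]^\circ$ contract $P_A$ to a point, by (A1).

(b) If $I^\circ\ne I$, the inclusions $J\supseteq J^\circ\subseteq I^\circ$ contract $P_A^{<I}$. If $I^\circ=I$, then $\varphi(J)<\varphi(I)$ for all $J\subsetneq I$. By (A1), $P_A^{<I}$ is homotopy equivalent to its subposet $\{J:J=J^\circ\}$. On this subposet $\varphi$ is strictly increasing and takes values in $\{1,\dots,\varphi(I)-1\}$.
\end{proof}

\subsection{A decomposition into cubes}\label{sec:cubes}

Let $A\in X$ and $B=[m]\setminus\bigcup_iA_i$. Following \cite{jpz}, put $a_0=0$ and
\[
a_i=\min\{v\in A_i\cup B: v>a_{i-1}\}\qquad(i=1,\dots,r),
\]
where $\min\emptyset=\infty$. The sequence $(a_1,\dots,a_r)$ is the \emph{passport} of $A$. Let $a_1<\dots<a_q$ be its finite entries. The \emph{base} $R$ of $A$ is obtained by deleting $a_i$ from $A_i$, if present, for each $i\le q$. For $S\subseteq[q]$, let $R+S$ be the face obtained by adding $a_i$ to $R_i$ for each $i\in S$.

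Moving $a_i$ between $A_i$ and $B$ does not change the passport. So $X$ is partitioned into \emph{cubes} $\{R+S:S\subseteq[q]\}$. If $q<r$, then $B\subseteq\{a_1,\dots,a_q\}$. Therefore
\begin{equation}\label{eq:q}
q=r\qquad\text{or}\qquad |R|=m-q .
\end{equation}

Order the cubes lexicographically by passport, then by $|R|$, and then arbitrarily. The first cube is the one with $R=\emptyset$. Deleting an element $v$ of $R$ from $R+S$ leads to an earlier cube. Indeed, if $a_{i-1}<v<a_i$ for some $i$, the new passport begins with $a_1,\dots,a_{i-1},v$. Otherwise $v>a_r$, so the passport is unchanged and the base is smaller.

For each base $R\in\Sigma$ consider the simplicial complex
\[
\Gamma_R=\{S\subseteq[q]:R+S\in\Sigma\}.
\]
We have shown that $\Sigma$ is obtained from $\Gamma_\emptyset$ by successively attaching the joins $R*\Gamma_R$, $R\ne\emptyset$, along $\partial R*\Gamma_R$.

\subsection{The homology of one piece}\label{sec:piece}

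\begin{lemma}\label{lem:piece}
If $\cK$ satisfies $H(n)$, then $\widetilde H_k(\Gamma_R;\mathbb Z)=0$ for all $k\le n-|R|-2$.
\end{lemma}

\begin{proof}
We may assume that $|R|<n$. Then \eqref{eq:q} gives $q\ge r_0\ge1$. Let $E$ be the augmented chain complex of the simplex $2^{[q]}$, with $S$ placed in degree $|S|$. Let $D$ be its quotient by the span of $\Gamma_R$. Since $E$ is acyclic, $\widetilde H_k(\Gamma_R)\cong H_{k+2}(D)$. We must show that the homology of $D$ lies in degrees greater than $n-|R|$.

\medskip\noindent
\textbf{Step 1.} Let $C^*$ be the simplicial cochain complex of the poset of nonempty subsets of $[r]$. The complex $E\otimes C^*$ has a basis of pairs $(S,c)$, where $c=(I_0\subsetneq\dots\subsetneq I_l)$ is a chain and $l\ge0$. We give such a pair the degree $|S|-l$, so the differential lowers the degree by one.

The poset $P_{R+S}$ grows with $S$. Hence the pairs with $c\not\subseteq P_{R+S}$ span a subcomplex. Let $T$ be the quotient by it. The rule
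\[
S\mapsto\sum_{I\in P_{R+S}}(S,I)
\]
defines a chain map $D\to T$. Filter both complexes by $|S|$. For a fixed $S\notin\Gamma_R$ the map becomes the inclusion of the constants into the cochain complex of $P_{R+S}$. This is a quasi-isomorphism by Lemma~\ref{lem:violators}(a). For $S\in\Gamma_R$ both sides vanish. Hence $H_*(D)\cong H_*(T)$.

\medskip\noindent
\textbf{Step 2.} The differential keeps or enlarges the top element $I_l$ of the chain. So $T$ has a finite filtration whose subquotients $T_I$ are spanned by the pairs with $I_l=I$. It suffices to bound the homology of each $T_I$.

Suppose that some $i\in[q]$ is not in $I$. Whether $(S,c)$ is a basis element of $T_I$ then does not depend on whether $i\in S$. So $T_I$ is the mapping cone of an isomorphism, and it is acyclic.

Suppose now that $[q]\subseteq I$, so that $|I|\ge r_0$. Filter $T_I$ by $|S|$. The part belonging to a fixed $S$ is zero unless $I\in P_A$, where $A=R+S$. In that case its homology in degree $|S|-l$ is $\widetilde H^{l-1}(P_A^{<I})$. By Lemma~\ref{lem:violators}(b) this group vanishes unless $l\le\varphi_A(I)-1$. For such $l$, \eqref{eq:H} gives
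\[
|S|-l\ \ge\ |A|-|R|-\varphi_A(I)+1\ \ge\ n-|R|+1 .\qedhere
\]
\end{proof}

\subsection{Completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:piece}, both $\widetilde H_k(\Gamma_\emptyset)$ and
\[
H_k(R*\Gamma_R,\ \partial R*\Gamma_R)\cong\widetilde H_{k-|R|}(\Gamma_R)
\]
vanish for $k\le n-2$. Hence $\widetilde H_k(\Sigma)=0$ for $k\le n-2$. This settles the case $n\le2$. For $n\ge3$ it remains, by the Hurewicz theorem, to show that $\Sigma$ is simply connected.

A set $S$ belongs to $\Gamma_\emptyset$ if and only if the singletons $\{i\}$, $i\in S$, can be assigned to distinct complexes containing them. So $\Gamma_\emptyset$ is the independence complex of a transversal matroid. Its reduced homology vanishes in degrees $\le1$, so it is simply connected by (A3).

Each later piece $R*\Gamma_R$ is a cone. It is attached along $\partial R*\Gamma_R$, which is nonempty and connected because
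\[
\widetilde H_k(\partial R*\Gamma_R)\cong\widetilde H_{k-|R|+1}(\Gamma_R)=0\qquad\text{for } k\le n-3 .
\]
By the Seifert-van Kampen theorem, the union stays simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unavoidable}]
Put $u=r-s+1$. By hypothesis, no $u$ complexes with distinct indices have pairwise disjoint non-faces. We verify $H(n)$ for
\[
n=m-r+s-(e-s+1)_+ .
\]
Here $r_0\ge u$. Let $C_1,\dots,C_i$, $i\ge u$, be pairwise disjoint non-faces of every $K_j$ with $j\in J$, where $|J|=t\ge1$. Then $t<u$. Choose $J'\subseteq[r]\setminus J$ with $|J'|=u-t$.

Let $b=m-\sum_l|C_l|$. The sets $C_l$ are nonempty, so at least $b+i-u$ elements lie outside $C_1\cup\dots\cup C_u$. Suppose that $b+i-u\ge u-t+e$. By \eqref{eq:heights} we can then enlarge $C_{t+1},\dots,C_u$ to disjoint non-faces of the complexes $K_j$, $j\in J'$, using only these elements. Together with $C_1,\dots,C_t$ they contradict the hypothesis. Hence $b\le 2u-i-t+e-1$, and
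\[
\sum_l|C_l|\ \ge\ m-2r+2s-1-e+i+t\ \ge\ n+i+t-r .\qedhere
\]
\end{proof}

\section{Tverberg-Van Kampen-Flores theorems for arbitrary families}\label{sec:tverberg}

Let $\Delta_N$ be the simplex with vertex set $[m]$, where $m=N+1$. A \emph{Tverberg partition} of a map $f$ is an $r$-tuple $\sigma=(\sigma_1,\dots,\sigma_r)$ of pairwise disjoint faces with $f(\sigma_1)\cap\dots\cap f(\sigma_r)\neq\emptyset$. The relation $\sigma\in\Sigma(\cK)$ means that, after renumbering, $\sigma_j\in K_j$ for all $j$. The result to be extended is the following.

\begin{thm}[{\cite[Theorem 3.2]{jpz}}]\label{thm:jpz}
Let $r$ be a prime power, let $N\ge(r-1)(d+2)$, and let $\cK$ be balanced and collectively unavoidable. Then every continuous map $\Delta_N\to\R^d$ has a Tverberg partition in $\Sigma(\cK)$.
\end{thm}

\begin{thm}\label{thm:tverberg}
Let $r$ be a prime power, $d\ge1$, and $n=(r-1)(d+1)+1\le m$. If $\cK$ satisfies $H(n)$, then every continuous map $f:\Delta_N\to\R^d$ has a Tverberg partition in $\Sigma(\cK)$.
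\end{thm}

\begin{proof}
Write $r=p^\nu$ and let $G=(\mathbb Z/p)^\nu$ act regularly on $[r]$. Let $W=\{y\in\R^r:\sum y_i=0\}$. Send a point $\lambda_1x_1+\dots+\lambda_rx_r$ of $X$ to $(\lambda_i,\lambda_if(x_i))_{i=1}^r\in(\R^{d+1})^r$, and project along the diagonal. This defines the usual $G$-equivariant test map $F:X\to W^{\oplus(d+1)}$. At a zero of $F$ all $\lambda_i$ equal $1/r$ and all $f(x_i)$ coincide, so the supports of the $x_i$ form a Tverberg partition.

The target has dimension $n-1$, and $\Sigma(\cK)$ is $(n-2)$-connected. By (A4), $F$ has a zero in $\Sigma(\cK)$.
\end{proof}

The same argument with Theorem~\ref{thm:unavoidable} gives the next statement. Theorem~\ref{thm:jpz} is contained in its case $e=0$.

\begin{cor}\label{cor:excess}
Let $r$ be a prime power and let $\cK$ be any collectively unavoidable family, of excess $e$. If $N\ge(r-1)(d+2)+e$, then every continuous map $\Delta_N\to\R^d$ has a Tverberg partition in $\Sigma(\cK)$.
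\end{cor}

\subsection{Several families}

\begin{thm}\label{thm:several}
Let $r$ be a prime power and $N\ge(r-1)(d+c+1)$. Suppose that each of the families $\cK^1,\dots,\cK^c$ satisfies \eqref{eq:hall} with $n=(r-1)(d+c)+1$. Then every continuous map $\Delta_N\to\R^d$ has a Tverberg partition in $\Sigma(\cK^1)\cap\dots\cap\Sigma(\cK^c)$.
\end{thm}

The proof rests on a constraint map defined on $X$. For balanced families of skeleta such a map was constructed, by an explicit formula, in \cite[Lemma~2.10]{frick}. We keep the notation $G$, $W$, and write $S(W)\cong S^{r-2}$ for the unit sphere.

\begin{prop}\label{prop:map}
If $\cK$ satisfies $H(m-r+1)$, then there is a $G$-equivariant map from the open set $X\setminus\Sigma(\cK)$ to $S(W)$.
\end{prop}

\begin{proof}
The open set retracts equivariantly onto the poset $Y$ of all faces $A\notin\Sigma(\cK)$. Give $\widetilde Y=\{(A,I):I\in P_A\}$ the product order. The group $G$ acts freely on $Y$ and on $\widetilde Y$.

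Consider the projection $\widetilde Y\to Y$. The preimage of $Y_{\le A}$ is homotopy equivalent to $P_A$, by the map $(A',I)\mapsto(A,I)$. By Lemma~\ref{lem:violators}(a), (A1) and (A2), the projection is a $G$-homotopy equivalence. So it suffices to define the map on $\widetilde Y$.

On the subposet where $I\ne[r]$, the map $(A,I)\mapsto I$ takes values in the poset of nonempty proper subsets of $[r]$. This poset is $G$-homeomorphic to $S(W)$.

We add the remaining vertices $(A,[r])$ one orbit at a time, in order of decreasing $|A|$. Let $t=\varphi_A([r])$. When $(A,[r])$ is added, its link is the join of a lower and an upper part.
\begin{itemize}
\item The lower part consists of the pairs $(A',I)$ with $A'\subseteq A$ and $I\ne[r]$. As above, it is homotopy equivalent to $P_A^{<[r]}$.
\item The upper part consists of the pairs $(A',[r])$ with $A'\supsetneq A$. By \eqref{eq:H} its dimension is at most $m-|A|-1\le r-2-t$.
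\end{itemize}
By Lemma~\ref{lem:violators}(b), the link is contractible or homotopy equivalent to a complex of dimension at most $(t-2)+(r-2-t)+1=r-3$. So the map to $S^{r-2}$ extends over the cone on the link. The vertices of an orbit are pairwise incomparable and the action is free, so the extension can be made equivariantly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Restricting a complex to a subset of the vertices does not decrease $\alpha$. We may therefore assume that $N=(r-1)(d+c+1)$, and then $n=m-r+1$.

Take the map of Proposition~\ref{prop:map} for $\cK^l$ and multiply it by the distance to $\Sigma(\cK^l)$. This gives a continuous $G$-map $\Phi_l:X\to W$ with zero set $\Sigma(\cK^l)$. The map $(F,\Phi_1,\dots,\Phi_c)$ sends the $(N-1)$-connected complex $X$ to a representation of dimension $N$. By (A4) it has a zero.
\end{proof}

\subsection{Colors and arbitrary $r$}

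For collectively unavoidable families there is also an elementary reduction to the unconstrained problem, valid for every $r$. It is a variant of the constraint method \cite{bfz}. Indirect proofs for balanced skeleta are given in \cite{frick} and \cite[Section~8]{bfs}.

\begin{lemma}\label{lem:order}
There is a continuous map $\rho:\Delta_N\to\Delta_N$ with $\supp\rho(x)\subseteq\supp x$ and the following property. Let $\prec$ be any linear order on $2^{[m]}$ that refines inclusion. Then there is a continuous function $g:\Delta_N\to\R$ such that, whenever $x_1,\dots,x_r$ have pairwise disjoint supports $C_i$ and $g(x_1)=\dots=g(x_r)$, the sets $\sigma_i=\supp\rho(x_i)$ satisfy:
\begin{enumerate}
\item $\sigma_i\preceq C_l$ for all $i$ and $l$;
\item $\sigma_i\ne C_i$, unless $\sigma_i$ is the $\prec$-largest of $\sigma_1,\dots,\sigma_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(m+1)$. Let $\rho(x)$ be the vector $((x_v-\varepsilon)_+)_{v\in[m]}$, rescaled to have sum $1$. Let $w(C)$ be the position of $C$ in the order $\prec$. Define $g$ as a truncated Lov\'asz extension \cite{lovasz} of $w$:
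\[
g(x)=\frac1\varepsilon\int_0^\varepsilon w(\{v:x_v>\tau\})\,d\tau .
\]
This function is continuous, and $w(\supp\rho(x))\le g(x)\le w(\supp x)$. This gives (1). If $\sigma_i\prec\sigma_l$, then $\sigma_i\prec C_i$ by (1), which gives (2).
\end{proof}

\begin{thm}\label{thm:reduction}
Let $r\ge2$ be arbitrary. Let $M$ be a complex with vertex set $V\subseteq[m]$ such that every continuous map $M\to\R^{d+c}$ has a Tverberg partition. Let $\cK^1,\dots,\cK^c$ be collectively unavoidable families on $[m]$, each of excess at most $m-|V|$. Then every continuous map $f:M\to\R^d$ has a Tverberg partition in $\Sigma(\cK^1)\cap\dots\cap\Sigma(\cK^c)$.
\end{thm}

\begin{proof}
For a family $\cK$ put $\gamma(C)=|\{j:C\in K_j\}|$. Order the sets by decreasing $\gamma$, then by increasing size, and then arbitrarily. This order refines inclusion. Let $g_1,\dots,g_c$ be the functions of Lemma~\ref{lem:order} for the $c$ orders so obtained.

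The hypothesis, applied to $(f\circ\rho,g_1,\dots,g_c)$, yields points $x_1,\dots,x_r$ with disjoint supports $C_i\subseteq V$ and equal images. The sets $\sigma_i=\supp\rho(x_i)$ form a Tverberg partition $\sigma$ of $f$.

Fix one of the families, say $\cK$, with intersection $L$ and excess $e$. Number the faces so that $\sigma_1$ is the $\prec$-largest, and let $k=\gamma(\sigma_1)$. Then $\gamma(\sigma_i)\ge k\ge\gamma(C_l)$ for all $i,l$. If at most $k$ of the $\sigma_i$ lie outside $L$, we assign these greedily to distinct complexes containing them, and conclude that $\sigma\in\Sigma(\cK)$.

Otherwise $k<r$, and we may assume that $\sigma_2,\dots,\sigma_{k+1}\notin L$. Each of the $r-k$ sets $C_1,C_{k+2},\dots,C_r$ is a non-face of at least $r-k$ complexes. Assign them greedily to distinct complexes that do not contain them. By Lemma~\ref{lem:order}(2), at least $k+e$ elements of $[m]$ lie outside these sets and outside $\sigma_2,\dots,\sigma_{k+1}$. By \eqref{eq:heights}, these elements suffice to enlarge $\sigma_2,\dots,\sigma_{k+1}$ to disjoint non-faces of the remaining $k$ complexes. This contradicts collective unavoidability.
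\end{proof}

For example, let $r$ be prime, and color $(r-1)(d+c+1)+1$ vertices so that each color occurs at most $r-1$ times. The optimal colored Tverberg theorem \cite{bmz} states that the complex $M$ of rainbow faces satisfies the hypothesis of Theorem~\ref{thm:reduction}. So for prime $r$, the faces in Theorem~\ref{thm:jpz} and in Corollary~\ref{cor:excess} can also be chosen rainbow for any coloring with classes of size at most $r-1$, with no increase of $N$.

\subsection{Examples and comparison with earlier results}

Let $r$ be a prime power. In the first two examples $N=(r-1)(d+2)$.

\medskip\noindent
(1) Suppose that each $K_j$ is $r$-unavoidable, that is, $\alpha(K_j)=\infty$. Then \eqref{eq:hall} holds, and there is a Tverberg partition with $\sigma_j\in K_j$. For $K_1=\dots=K_r$ this is the result of \cite{bfz}, and the connectivity bound is then due to \cite{jnpz}. In general such a family is neither balanced nor collectively unavoidable. For instance, given any $(r-1)$-element sets $Z_1,\dots,Z_r\subseteq[m]$, one can require $\sigma_j\cap Z_j=\emptyset$ for all $j$.

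\medskip\noindent
(2) Give the vertices weights $\ge1$, and let $K_j$ consist of the sets of weight at most $\theta_j\ge0$. Suppose that $\sum\theta_j$ is at least the total weight and that $|\theta_i-\theta_j|\le1$ for all $i,j$. The family is then collectively unavoidable and has excess $0$, although it is usually far from balanced. Corollary~\ref{cor:excess} becomes a weighted form of the theorem of \cite{jvz}.

\medskip\noindent
(3) Let $r=2$, and let $K\subsetneq2^{[m]}$ be any complex, with Alexander dual $K^\circ$. Suppose that chains in the symmetric difference of $K$ and $K^\circ$ have at most $h\ge1$ members, and that $m\ge h+3$. Then every continuous map $\Delta_{m-1}\to\R^{m-2-h}$ identifies points of two disjoint faces $\sigma\in K$ and $\tau\in K^\circ$.

\section{Optimality of the bounds}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
{\rm(a)} Let $1\le t\le r$, $n\ge2r-t+1$ and $m\ge n+r-1$. There is a family that satisfies \eqref{eq:hall} for all $J\ne[t]$, misses it by one for $J=[t]$, and has $\widetilde H_{n-2}(\Sigma(\cK))\neq0$.

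{\rm(b)} Let $0=h_1\le\dots\le h_r$ with $h_r\ge1$, and let $m\ge2r-1+\sum h_j$. There is a collectively unavoidable family with these heights and with $\widetilde H_{m-r-e}(\Sigma(\cK))\ne0$.
\end{prop}

\begin{proof}
Partition $[m]$ into nonempty sets $R_1,\dots,R_r$ and a set $B$ with $|B|\ge r$. Put $R=(R_1,\dots,R_r)$. Let $L$ be the complex whose minimal non-faces are the sets $R_i\cup\{v\}$, $v\in B$. Then $\alpha(L)=|R|+r$.

\medskip\noindent
\textbf{Claim.} Suppose that $K_1=\dots=K_t=L$, and that each $K_j$ with $j>t$ contains $L$ and all its minimal non-faces. Then $\widetilde H_{|R|+r-t-1}(\Sigma(\cK))\neq0$.

\medskip
Write the coboundary of $X$ as $\delta=\delta_1+\dots+\delta_r$, where $\delta_i$ adds an element to the $i$-th set. These operators anticommute and square to zero. Let $\theta=\delta_{t+1}\cdots\delta_rR^*$, where $R^*$ is the cochain dual to the face $R$. Then $\delta\theta=\sum_{i\le t}\delta_i\theta$ is supported on faces that have only $t-1$ of their sets in $L$. Such faces are not in $\Sigma(\cK)$, so $\theta$ restricts to a cocycle on $\Sigma(\cK)$.

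Choose distinct $v_1,\dots,v_r\in B$ and put $C_i=R_i\cup\{v_i\}$. The sphere
\[
\partial C_1*\dots*\partial C_{t-1}*\partial(C_t*\dots*C_r)
\]
lies in $\Sigma(\cK)$ and has dimension $|R|+r-t-1$. The cochain $\theta$ is $\pm1$ on its facet $(R_1,\dots,R_t,C_{t+1},\dots,C_r)$ and vanishes on all its other facets. This proves the claim.

\medskip
(a) Take $|R|=n+t-r-1$, and $K_j=2^{[m]}$ for $j>t$. Then $\alpha(L)=n+t-1$, and the claim applies.

(b) Take $|R|=m+1-r-\sum h_j$. Let $K_j$ consist of the sets $A$ that have no subset $C\notin L$ with $|A\setminus C|\ge h_j$. Then $K_1=L$, and $K_j$ has height $h_j$. Pairwise disjoint non-faces of $K_1,\dots,K_r$ would need $\alpha(L)+\sum h_j=m+1$ elements, so the family is collectively unavoidable. Let $t$ be the number of zero heights. Then $e=\sum h_j-(r-t)$, so $|R|+r-t-1=m-r-e$, and the claim applies.
\end{proof}

For the Tverberg type theorems we need maps whose Tverberg partitions have few small faces. The next lemma adapts the construction of \cite[Theorem~2.8]{frick}, which covers $t=1$. Under codimension restrictions, maps of this kind are obtained in \cite{bfs} by the Whitney trick.

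\begin{lemma}\label{lem:map}
Write $(r-1)(d+1)+t=r(k+1)$ with $1\le t\le r$. For every $N$ there is a continuous map $f:\Delta_N\to\R^d$ such that each Tverberg partition of $f$ has no face with fewer than $k$ vertices, and at most $t-1$ faces with exactly $k$ vertices.
\end{lemma}

\begin{proof}
Let $f_0:\Delta_N\to\R^{d-1}$ be an affine map in strong general position \cite{ps}. Each of its Tverberg partitions then uses at least $(r-1)d+1$ vertices. Apply Lemma~\ref{lem:order} to an order that compares sizes first, and let $f=(f_0\circ\rho,g)$.

Suppose that points with disjoint supports $C_1,\dots,C_r$ have the same image under $f$. The sets $\sigma_i\subseteq C_i$ then form a Tverberg partition of $f_0$, so
\[
\sum|\sigma_i|\ \ge\ (r-1)d+1\ =\ rk-t+2 .
\]
If some $|C_l|<k$, then all $|\sigma_i|<k$, and $\sum|\sigma_i|\le rk-r$. If $t$ of the sets $C_l$ have $k$ elements, then all $|\sigma_i|\le k$, and at least $t-1$ of these inequalities are strict. In that case $\sum|\sigma_i|\le rk-t+1$. Both cases contradict the displayed bound.
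\end{proof}

\begin{prop}
Let $r\ge2$ and $d\ge1$.

{\rm(a)} For every $N\ge(r-1)(d+2)$, the conclusion of Theorem~\ref{thm:tverberg} fails for some family that misses just one inequality of \eqref{eq:hall}, and misses it by one.

{\rm(b)} Let $e\ge0$. The bound $N\ge(r-1)(d+2)+e$ in Corollary~\ref{cor:excess} is the best possible if $r\nmid d+1$. If $r\mid d+1$, it cannot be lowered by more than one.
\end{prop}

\begin{proof}
We use $t$, $k$ and $f$ from Lemma~\ref{lem:map}. Note that $t=r$ if and only if $r\mid d+1$.

(a) Take $t$ copies of $\binom{[m]}{\le k}$ and $r-t$ copies of $2^{[m]}$. For the skeleton, $\alpha=r(k+1)=n+t-1$.

(b) The skeleta $\binom{[m]}{\le m_j}$ form a collectively unavoidable family when $m=\sum m_j+r-1$. If $t<r$, take $m_j=k$ for $j\le t$, $m_j=k+1$ for $t<j<r$, and $m_r=k+1+e$. Then $N=(r-1)(d+2)+e-1$. If $t=r$, take $m_1=k-1$, $m_j=k$ for $1<j<r$, and $m_r=k+e$. Then $N=(r-1)(d+2)+e-2$. In both cases the excess is $e$, and $f$ has no Tverberg partition in $\Sigma(\cK)$.
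\end{proof}

\begin{rem}
These results show that the bounds are optimal as general statements. They do not characterize individual families, and $H(n)$ is not a necessary condition. Indeed, coning all $K_j$ with a new vertex replaces $\Sigma(\cK)$ by $\Sigma(\cK)*[r]$. This raises the connectivity, while the numbers $\alpha$ do not change.
\end{rem}

\section*{Appendix. Topological tools}

\noindent
\textbf{(A1)} Two order preserving maps $f,g:P\to Q$ with $f\le g$ are homotopic. An order preserving map $f:P\to Q$ is a homotopy equivalence if all the fibers $f^{-1}(Q_{\le y})$ are contractible (Quillen). See \cite[Section~10]{bj95}.

\medskip\noindent
\textbf{(A2)} Let $G$ be a finite group. A $G$-map between free $G$-CW complexes that is a homotopy equivalence is a $G$-homotopy equivalence \cite[Section~II.2]{td}.

\medskip\noindent
\textbf{(A3)} The independence complex of a matroid is shellable. Hence it is contractible or homotopy equivalent to a wedge of spheres of one dimension \cite{bj92}.

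\medskip\noindent
\textbf{(A4)} (Volovikov \cite{vol}.) Let $G=(\mathbb Z/p)^\nu$, and let $U$ be a $k$-dimensional real representation of $G$ without nonzero fixed vectors. Every $G$-map from a $(k-1)$-connected finite $G$-complex to $U$ has a zero.

\end{document}
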